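\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[Generic automorphisms and quotients of $\ell_1$]{The closed group generated by a generic\\ measure automorphism is a quotient of $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the closed group generated by a generic measure preserving transformation is a quotient of the Banach space $\ell_1$, and that the quotient map has a continuous section. It follows that the group is homeomorphic to Hilbert space. It is not, however, a quotient of Hilbert space: every Banach space that maps onto it contains $\ell_1$, and $L_p$ maps onto it precisely when $0<p\leq 1$.
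\end{abstract}

\maketitle

\section{Results}

Fix an atomless Borel probability measure $\mu$ on a standard Borel space $X$. Let $\Aut(\mu)$ be the Polish group of invertible $\mu$-preserving transformations, taken modulo null sets and with the weak topology. Write $\langle T\rangle_c$ for the closure of $\{T^n\colon n\in\Z\}$. A statement holds for a \emph{generic} $T$ if it holds on a comeager subset of $\Aut(\mu)$. For a generic $T$, the group $\langle T\rangle_c$ is the whole centralizer of $T$ \cite{CS,MT}.

Let $\lambda$ be Lebesgue measure on $[0,1]$, and write $L_p=L_p(\lambda,\R)$ for $0\leq p\leq\infty$. The space $L_0$ and the group $L_0(\lambda,\T)$ of circle valued functions carry the topology of convergence in measure, and $\exp(f)=e^{if}$ maps the first onto the second. Solecki \cite[Theorem 1]{So1} proved that, for a generic $T$, the group $\langle T\rangle_c$ is topologically isomorphic to $\exp(L)$ for some closed linear subspace $L$ of $L_0$. In particular, it is a continuous homomorphic image of an unspecified linear space depending on $T$. We show that one fixed Banach space suffices and that preimages can be chosen continuously. We then determine which of the classical spaces can play this role.

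Our first theorem is isometric, so we fix a metric. Let $P_n$, $n\geq1$, be a refining sequence of partitions of $X$ that generates the Borel sets, where $P_n$ consists of $2^n$ sets of equal measure. Let $P_n(x)$ be the member of $P_n$ containing $x$, and put
\[
\rho_n(S)=\mu\{x\colon P_n(Sx)\neq P_n(x)\},\qquad \rho(S)=\sum_{n\geq1}2^{-n}\rho_n(S)\leq 1.
\]
The metric $\rho(S_1S_2^{-1})$ induces the weak topology. On the abelian group $\langle T\rangle_c$ it is invariant and complete.

\begin{theorem}\label{T:one}
For a generic $T\in\Aut(\mu)$ there is a homomorphism $q\colon\ell_1\to\langle T\rangle_c$ such that
\begin{enumerate}
\item[(i)] $\rho(q(x))\leq\|x\|$ for all $x\in\ell_1$;
\item[(ii)] for each $\epsilon>0$ there is a continuous map $s\colon\langle T\rangle_c\to\ell_1$ with $q(s(S))=S$ and $\|s(S)\|\leq\rho(S)+\epsilon$ for all $S\in\langle T\rangle_c$.
\end{enumerate}
In particular, $\langle T\rangle_c$ is isometrically isomorphic to $\ell_1/\ker q$.
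\end{theorem}

Say that a real topological vector space \emph{covers} a topological group if it admits a continuous homomorphism onto that group. Every $L_p$ covers $L_0(\lambda,\T)$, so one might hope to replace $\ell_1$ by Hilbert space in Theorem~\ref{T:one}. This is impossible.

\begin{theorem}\label{T:two}
The following hold for a generic $T\in\Aut(\mu)$.
\begin{enumerate}
\item[(i)] Every Banach space that covers $\langle T\rangle_c$ contains an isomorphic copy of $\ell_1$.
\item[(ii)] A Banach lattice, or a closed linear subspace of $L_1$, covers $\langle T\rangle_c$ if and only if it contains a complemented copy of $\ell_1$.
\item[(iii)] For $0\leq p\leq\infty$, the space $L_p$ covers $\langle T\rangle_c$ if and only if $0<p\leq1$.
\item[(iv)] There is a separable Banach space that covers $\langle T\rangle_c$ and contains no complemented copy of $\ell_1$.
\end{enumerate}
\end{theorem}

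The corollary below records what Theorem~\ref{T:one} says about the exponential map, about flows, and about the topology of the group.

\begin{corollary}\label{C:cor}
The following hold for a generic $T\in\Aut(\mu)$.
\begin{enumerate}
\item[(i)] The group $\langle T\rangle_c$ is topologically isomorphic to $\exp(L)$ for a closed linear subspace $L$ of $L_0$ such that $\exp\colon L\to\exp(L)$ has a continuous right inverse.
\item[(ii)] There is a continuous map $\Phi\colon\R\times\langle T\rangle_c\to\langle T\rangle_c$ such that each $\Phi(\cdot,S)$ is a one-parameter subgroup with $\Phi(1,S)=S$.
\item[(iii)] The group $\langle T\rangle_c$ is homeomorphic to $\ell_2$.
\end{enumerate}
\end{corollary}

Point (i) of the corollary adds a continuous logarithm to Solecki's theorem. Point (ii) strengthens the theorem of de la Rue and de Sam Lazaro \cite{RS} that a generic transformation embeds in a flow, which in turn extended King's theorem on roots \cite{Ki}; see \cite{CM} for a recent treatment of these two results. Answering a question of Glasner and Weiss, Solecki \cite{So2} later proved that a generic $\langle T\rangle_c$ is not contained in a continuous homomorphic image of $L_0(\lambda,\T)$. The case $p=0$ of Theorem~\ref{T:two}(iii) is a variant of that result for real valued functions. Our short proof of this case, like the argument in \cite{So2}, plays the product structure of $L_0$ against a spectral property of $T$. Point (i) of Theorem~\ref{T:two} gives a different reason why the two groups are not isomorphic.

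Genericity enters only through weak mixing and Lemma~\ref{L:gen}. Weak limits of the kind appearing in that lemma come from the approximation theory of Katok and Stepin \cite{KS,St}, and building flows out of successive roots is in the spirit of \cite{Ki,RS}. The section in Theorem~\ref{T:one} is obtained by combining the step function device of Hartman and Mycielski \cite{HM} with successive approximation, as in Michael's selection theorem \cite{Mi}. The example in Theorem~\ref{T:two}(iv) uses Ribe's quasi-linear function \cite{Ri} and its realization by stable random variables, an idea from Kalton's paper \cite{Ka1}.

For arbitrary Banach spaces our results do not give an exact criterion. A complemented copy of $\ell_1$ is sufficient for covering $\langle T\rangle_c$, but by Theorem~\ref{T:two}(iv) it is not necessary. A copy of $\ell_1$ is necessary, but by Theorem~\ref{T:two}(iii) with $p=\infty$ it is not sufficient. We leave open the problem of finding an intrinsic condition between the two.

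\section{Proofs}

For $S\in\Aut(\mu)$ let $U_Sf=f\circ S$ on $L_2(\mu)$. Given $T$, write $U=U_T$ and
\[
\phi_m(x)=\frac1m\,\#\{0\leq i<m\colon P_1(T^{i+m}x)\neq P_1(T^ix)\}.
\]
Limits of operators are taken in the weak operator topology.

\begin{lemma}\label{L:gen}
A generic $T$ has the following properties.
\begin{enumerate}
\item[(a)] There are integers $m_i$ with $U^{bm_i}\to\frac12(I+U^b)$ for all $b\in\Z$.
\item[(b)] For each $a\in\Z$ there are integers $n_i$ with
$U^{bn_i}\to\frac12(U^{a\lfloor b/2\rfloor}+U^{a\lceil b/2\rceil})$ for all $b\in\Z$.
\item[(c)] For each $\epsilon>0$ there is $m>1/\epsilon$ such that both $\{\phi_m<1/10\}$ and $\{\phi_m>4/10\}$ have measure greater than $1/2-\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
One construction gives all three properties. Let $S\in\Aut(\mu)$, let $Y=X\times\{0,1\}$, and let $R$ be an automorphism of $Y$ commuting with $\tilde S=S\times\mathrm{id}$. Finite factors carry the uniform measure. On $Y_m=Y\times\{0,\dots,m-1\}$ define
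\[
W_m(y,i)=(\tilde Sy,i+1)\ \text{ for }i<m-1,\qquad W_m(y,m-1)=(\tilde S^{1-m}Ry,0).
\]
Then $W_m^m=R\times\mathrm{id}$. If $\pi\colon Y_m\to X$ is the projection, then $\pi W_m=S\pi$ off a set of measure $1/m$. Choose a measure isomorphism $\theta_m\colon X\to Y_m$ carrying each $B\in P_m$ onto $\pi^{-1}B$, and put $T_m=\theta_m^{-1}W_m\theta_m$. Then $T_m\to S$.

Let $(u(b),v(b))$ be $(0,b)$ in case (a), and $(a\lfloor b/2\rfloor,a\lceil b/2\rceil)$ in case (b). Let $O_N$ be the open set of those $T$ for which some $m$ satisfies
\[
\Big|\mu(B\cap T^{-bm}B')-\tfrac12\mu(B\cap T^{-u(b)}B')-\tfrac12\mu(B\cap T^{-v(b)}B')\Big|<\frac1N
\]
for all $|b|\leq N$ and $B,B'\in P_1\cup\dots\cup P_N$. In case (a), take $R(x,0)=(x,0)$ and $R(x,1)=(Sx,1)$. In case (b), take $R(x,0)=(x,1)$ and $R(x,1)=(S^ax,0)$. In both cases the $X$-coordinates of $R^b(x,0)$ and $R^b(x,1)$ are $S^{u(b)}x$ and $S^{v(b)}x$. Hence, for $m\geq N$,
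\[
\mu(B\cap T_m^{-bm}B')=\tfrac12\mu(B\cap S^{-u(b)}B')+\tfrac12\mu(B\cap S^{-v(b)}B').
\]
Since $T_m\to S$, we have $T_m\in O_N$ for large $m$. Thus each $O_N$ is dense, which proves (a) and (b).

For fixed $\epsilon$, condition (c) is open, so it suffices to show that it holds arbitrarily near each ergodic $S$. The Ces\`aro averages of $\rho_1(S^a)$ tend to $1/2$, so we can fix $a$ with $\rho_1(S^a)>4/10$. Take $R(x,0)=(x,0)$ and $R(x,1)=(S^ax,1)$, and let $e$ be the indicator of $\{P_1\circ S^a\neq P_1\}$. Transfer the function $\phi_m$ associated with $T_m$ to $Y_m$. It vanishes at the points $(x,0,j)$. At $(x,1,j)$ it equals
\[
\frac1m\Big(\sum_{0\leq i<m-j}e(S^ix)+\sum_{m-j\leq i<m}e(S^{a-m+i}x)\Big).
\]
By the mean ergodic theorem, this tends to $\rho_1(S^a)$ in $L_2(\mu)$, uniformly in $j$. So $T_m$ satisfies (c) for large $m$.
\end{proof}

Weak mixing is generic \cite{Ha}. For the rest of the paper we fix a weakly mixing $T$ satisfying (a)--(c), and we put $G=\langle T\rangle_c$ and $Z=\{T^n\colon n\in\Z\}$. Until the end of the proof of Theorem~\ref{T:one}, we write $G$ additively.

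The quantity
\[
\rho(g)=1-\sum_n2^{-n}\sum_{B\in P_n}\langle U_g1_B,1_B\rangle
\]
is an affine function of $U_g$, and it is weakly continuous on the set of contractions. Apply (a) to $h+m_ig+(1-m_i)g'=(h+g')+m_i(g-g')$ to get
\begin{equation}\label{E:split}
\rho\big(h+m_ig+(1-m_i)g'\big)\to\tfrac12\rho(h+g)+\tfrac12\rho(h+g')
\end{equation}
for all $g,g'\in Z$ and $h\in G$. Similarly, by (b), for each $g\in Z$ there are $g_i\in Z$ such that
\begin{equation}\label{E:root}
\rho(h+bg_i)\to\tfrac12\rho\big(h+\lfloor b/2\rfloor g\big)+\tfrac12\rho\big(h+\lceil b/2\rceil g\big)
\end{equation}
for all $b\in\Z$ and $h\in G$.

For $0<p\leq1$ let $M_p(t)=\min(t,t^p)$, $t\geq0$. This function is concave, increasing, subadditive and unbounded. We identify real numbers with constant functions.

\begin{lemma}\label{L:hom}
Let $0<p\leq1$, $g\in G$, $r>\rho(g)$ and $\epsilon>0$. There is a homomorphism $\beta\colon L_p\to G$ such that $\rho(\beta(r)-g)<\epsilon$ and
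\[
\rho(\beta(f))\leq\int M_p(|f|)\,d\lambda\qquad\text{for all }f\in L_p.
\]
\end{lemma}

\begin{proof}
For $h\in Z$ and $t>0$ put
\[
[h]_t=\sup_{b\geq1}\frac{\rho(bh)}{M_p(bt)},
\]
where $b$ ranges over integers. Since $\rho\leq1$, the quotients tend to $0$ as $b\to\infty$, uniformly in $h$. So an inequality $[h]_t<c$ involves only finitely many $b$.

Suppose that $[h]_t<c$ and $\eta>0$. Concavity gives
\[
\tfrac12M_p(\lfloor b/2\rfloor t)+\tfrac12M_p(\lceil b/2\rceil t)\leq M_p(bt/2).
\]
Hence \eqref{E:root} yields $h_0\in Z$ with $[h_0]_{t/2}<c$ and $\rho(2h_0-h)<\eta$. By \eqref{E:split}, for large $i$ the elements $h'=m_ih_0$ and $h''=(1-m_i)h_0$ satisfy
\begin{equation}\label{E:step}
[h']_{t/2}<c/2,\qquad [h'']_{t/2}<c/2,\qquad \rho(2h'+2h''-h)<\eta.
\end{equation}

We may assume that $g\in Z$. As $\rho(bg)\leq\min(1,b\rho(g))<M_p(br)$, we have $[g]_r<1$. Let $D_k$ be the subgroup of $L_p$ freely generated by the functions $f_I=r2^{-k}1_I$, where $I$ is a dyadic interval of length $2^{-k}$. If $I',I''$ are the halves of $I$, then $f_I=2f_{I'}+2f_{I''}$. Start with $\beta_0(r)=g$, and use \eqref{E:step} to define homomorphisms $\beta_k\colon D_k\to Z$ with
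\[
[\beta_k(f_I)]_{r2^{-k}}<2^{-k}.
\]
At each step take $\eta$ so small that $\rho(\beta_{k+1}(f)-\beta_k(f))<2^{-k-2}\epsilon$ for the finitely many $f\in D_k$ with $|f|\leq(k+1)r$. Subadditivity of $\rho$ gives $\rho(\beta_k(f))\leq\int M_p(|f|)\,d\lambda$ on $D_k$. The $\beta_k$ converge pointwise on the dense subgroup $\bigcup_kD_k$, and the limit extends by uniform continuity to the required $\beta$.
\end{proof}

Let $\mathcal X$ be the set of all homomorphisms $\xi\colon\R\to G$ with $\rho(\xi(t))\leq|t|$. Restricting Lemma~\ref{L:hom} with $p=1$ to constant functions, we see that
\begin{equation}\label{E:flow}
r>\rho(g)\quad\Longrightarrow\quad g\in\overline{\{\xi(r)\colon\xi\in\mathcal X\}}.
\end{equation}
Let $e_\xi$ be the unit vectors of $\ell_1(\mathcal X)$, and define
\[
Q\colon\ell_1(\mathcal X)\to G,\qquad Q\Big(\sum t_\xi e_\xi\Big)=\sum\xi(t_\xi).
\]
This is a homomorphism with $\rho(Qx)\leq\|x\|$. By a \emph{coordinate subspace} we mean the span of finitely many $e_\xi$.

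\begin{lemma}\label{L:J}
Let $F$ be a coordinate subspace, let $K\subseteq F$ and $H\subseteq G$ be compact, let $k$ be a power of $2$, and let $\epsilon>0$. There is a linear map $J$ from $F^k$ to a coordinate subspace such that $\|J(x_1,\dots,x_k)\|\leq\frac1k\sum_i\|x_i\|$ and
\begin{equation}\label{E:J}
\rho\big(h+QJ(x_1,\dots,x_k)\big)\leq\frac1k\sum_i\rho(h+Qx_i)+\epsilon
\end{equation}
for all $h\in H$ and $x_1,\dots,x_k\in K$.
\end{lemma}

\begin{proof}
It is enough to treat $k=2$. Indeed, a map for $2k$ is then given by $J_2(J_k(\cdot),J_k(\cdot))$, where $J_2$ is chosen for the compact set $J_k(K^k)$ and both maps are chosen for $\epsilon/2$.

Let $F$ be spanned by $e_{\xi_1},\dots,e_{\xi_d}$, and identify it with $\R^d$. Once $J$ satisfies the norm estimate, both sides of \eqref{E:J} are $1$-Lipschitz in each variable. So we may fix a small $\tau>0$ and prove \eqref{E:J}, with a smaller $\epsilon$, for finitely many $h$ and finitely many pairs $x_1=\tau b$, $x_2=\tau b'$ with $b,b'\in\Z^d$. Note that $Q(\tau b)=\sum_jb_j\xi_j(\tau)$.

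We make three successive approximations, each as accurate as these finitely many inequalities require. First, choose $g_j\in Z$ close to $\xi_j(\tau)$ with $\rho(g_j)<\tau$. This is possible since $\xi_j(\tau)$ is the limit of $\xi_j(t)$ as $t$ increases to $\tau$. Second, by \eqref{E:split}, choose $m$ such that $\rho(mg_j)<\tau/2$ and $\rho((1-m)g_j)<\tau/2$ for all $j$, and such that
\[
\rho\Big(h+m\sum b_jg_j+(1-m)\sum b_j'g_j\Big)
\]
is close to $\frac12\rho(h+\sum b_jg_j)+\frac12\rho(h+\sum b'_jg_j)$. Third, by \eqref{E:flow}, choose $\zeta_j,\zeta_j'\in\mathcal X$ with $\zeta_j(\tau/2)$ close to $mg_j$ and $\zeta'_j(\tau/2)$ close to $(1-m)g_j$. Put
\[
J(x,x')=\frac12\sum_j\big(x_je_{\zeta_j}+x_j'e_{\zeta_j'}\big).
\]
The norm estimate is clear. Since $QJ(\tau b,\tau b')=\sum_j\big(b_j\zeta_j(\tau/2)+b_j'\zeta'_j(\tau/2)\big)$, inequality \eqref{E:J} follows.
\end{proof}

The next lemma joins two vectors by a path that almost respects balls in $\ell_1(\mathcal X)$ and in $G$ at the same time.

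\begin{lemma}\label{L:path}
Let $C$ be a compact subset of a coordinate subspace $F$, let $H\subseteq G$ be finite, and let $\epsilon>0$. There is a continuous map $\kappa$ from $C\times C\times[0,1]$ to a coordinate subspace such that $\kappa(x,y,0)=x$, $\kappa(x,y,1)=y$, $\|\kappa(x,y,t)\|\leq\max(\|x\|,\|y\|)$, and, for $h\in H$,
\[
\rho(Q\kappa(x,y,t)-h)\leq\max\big(\rho(Qx-h),\rho(Qy-h)\big)+\epsilon.
\]
\end{lemma}

\begin{proof}
Let $K\supseteq C$ be a closed ball in $F$ centered at $0$. Apply Lemma~\ref{L:J} to $K$, the compact set $Q(K)-H$, a power of two $k\geq2/\epsilon$, and $\epsilon/2$. Let $z_i=J(y,\dots,y,x,\dots,x)$, where $y$ occurs $i$ times. Let $\kappa(x,y,\cdot)$ run through the polygonal path with vertices $x,z_0,\dots,z_k,y$, spending the same time on each edge. The norm bound holds at the vertices, and hence everywhere.

A point of the first edge has the form $(1-t)x+J(tx,\dots,tx)$. By \eqref{E:J}, used with $Q((1-t)x)-h$ in place of $h$, its image under $Q$ is within $\rho(Qx-h)+\epsilon/2$ of $h$. The last edge is treated in the same way. A point of any other edge has the form $J(y,\dots,y,w,x,\dots,x)$ with $w\in K$. Here \eqref{E:J} gives the required bound, since the term involving $w$ contributes at most $1/k$.
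\end{proof}

\begin{lemma}\label{L:approx}
For each $\delta>0$ there is a continuous map $s\colon G\to\ell_1(\mathcal X)$ with $\rho(Qs(g)-g)\leq\delta$ and $\|s(g)\|\leq\rho(g)+\delta$ for all $g\in G$.
\end{lemma}

\begin{proof}
Let $\eta=\delta/5$ and let $(g_i)_{i\geq1}$ be dense in $G$. By \eqref{E:flow}, there are finitely supported $x_i$ with $\rho(Qx_i-g_i)<\eta$ and $\|x_i\|<\rho(g_i)+\eta$. Take a locally finite partition of unity $(\sigma_i)$ on $G$ with $\sigma_i$ vanishing outside the open $\eta$-ball around $g_i$, and put $\tau_i=\sigma_i/\max_j\sigma_j$. Define $s_0=0$ and
\[
s_i(g)=\kappa_i\big(s_{i-1}(g),x_i,\tau_i(g)\big).
\]
Here $\kappa_i$ is given by Lemma~\ref{L:path} for a compact set containing $s_{i-1}(G)$ and $x_i$, the set $H=\{g_1,\dots,g_i\}$, and $\epsilon=2^{-i}\eta$. By induction, $s_i(G)$ lies in a compact subset of a coordinate subspace, so the construction can continue. If $\tau_i(g)=0$, then $s_i(g)=s_{i-1}(g)$. Thus the sequence $(s_i)$ stabilizes locally, and its limit $s$ is continuous.

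Fix $g$, and fix $j$ with $\tau_j(g)=1$, so that $s_j(g)=x_j$. Whenever $\tau_i(g)>0$, we have $\|x_i\|<\rho(g)+2\eta$ and $\rho(Qx_i-g_j)<3\eta$. Applying Lemma~\ref{L:path} at the steps after the $j$th, we get $\|s(g)\|<\rho(g)+2\eta$ and $\rho(Qs(g)-g_j)<4\eta$. Since $\rho(g-g_j)<\eta$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:one}]
Given $\epsilon>0$, let $s_n$, $n\geq0$, be the map from Lemma~\ref{L:approx} for $\delta_n=2^{-n-2}\epsilon$. Define continuous maps $r_n\colon G\to G$ by
\[
r_0(g)=g,\qquad r_{n+1}(g)=r_n(g)-Qs_n(r_n(g)).
\]
For $n\geq1$ we have $\rho(r_n(g))\leq\delta_{n-1}$, and so $\|s_n(r_n(g))\|\leq\delta_{n-1}+\delta_n$. Therefore $s(g)=\sum_ns_n(r_n(g))$ converges uniformly, $Qs(g)=g$, and $\|s(g)\|\leq\rho(g)+\epsilon$.

Do this for $\epsilon=1,1/2,1/3,\dots$. The resulting maps have separable ranges, so they all take values in $\ell_1(\mathcal X_0)$ for some countably infinite $\mathcal X_0\subseteq\mathcal X$. Let $q$ be the restriction of $Q$ to this subspace.
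\end{proof}

We return to multiplicative notation. Since $\rho\leq1$, Theorem~\ref{T:one} shows that $G$ is the image of a ball in $\ell_1$. Consequently,
\begin{equation}\label{E:bdd}
\text{for each neighborhood $V$ of the identity there is $k$ with $V^k=G$.}
\end{equation}

The obstruction in Theorem~\ref{T:two} comes from Lemma~\ref{L:gen}(c). For $A\subseteq X$ and $g\in G$, let $C(A,g)=A\triangle g^{-1}A$. The function $g\mapsto\mu(C(A,g))$ is continuous, symmetric and subadditive.

\begin{lemma}\label{L:sets}
There are Borel sets $A_j\subseteq X$, $j\geq1$, such that
\begin{enumerate}
\item[(i)] $\mu\big(\bigcup_jC(A_j,g)\big)\leq15\rho_1(g)+1/100$ for all $g\in G$;
\item[(ii)] $\mu(C(A_j,g))\to0$ uniformly for $g$ in each compact subset of $G$;
\item[(iii)] for each $j$ there is $g\in G$ with $\mu(C(A_j,g))>2/5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\epsilon_j>0$ with $\sum_j\epsilon_j<1/200$, and let $m(j)$ be given by Lemma~\ref{L:gen}(c) for $\epsilon_j$. Put
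\[
A_j=\{\phi_{m(j)}>1/4\},\qquad B_j=\{1/10\leq\phi_{m(j)}\leq4/10\}.
\]
Then $|\mu(A_j)-1/2|<\epsilon_j$ and $\mu(B_j)<2\epsilon_j$. By ergodicity, the Ces\`aro averages over $a$ of $\mu(C(A_j,T^a))$ tend to $2\mu(A_j)(1-\mu(A_j))$. This gives (iii).

If $x\in C(A_j,g)\setminus B_j$, then $|\phi_{m(j)}(gx)-\phi_{m(j)}(x)|>3/20$. Let $e$ be the indicator of $\{P_1\circ g\neq P_1\}$, and let $e^*=\sup_n\frac1n\sum_{i<n}e\circ T^i$. Since $g$ commutes with $T$, for every $m$ we have
\[
|\phi_m(gx)-\phi_m(x)|\leq\frac1m\sum_{i<2m}e(T^ix)\leq2e^*(x).
\]
Hence $C(A_j,g)\subseteq B_j\cup\{e^*>3/40\}$ for all $j$. By the maximal ergodic theorem, the set $\{e^*>3/40\}$ has measure at most $15\rho_1(g)$. This proves (i), and it also shows that $\mu(C(A_j,g))\leq15\rho_1(g)+2\epsilon_j$.

Finally, $|\phi_m\circ T^a-\phi_m|\leq|a|/m$. So, for fixed $a$ and large $j$, we have $C(A_j,T^a)\subseteq B_j$, and then
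\[
\mu(C(A_j,g))\leq15\rho_1(gT^{-a})+4\epsilon_j\qquad\text{for all }g\in G.
\]
A compact subset of $G$ can be approximated arbitrarily well by finitely many powers of $T$, so (ii) follows.
\end{proof}

Call a finite sequence $(t_1,\dots,t_n)$ \emph{admissible} if $1\leq\sum_lt_l\leq2$ and each $t_l$ is $0$ or is of the form $1/(2k)$ with $k$ a positive integer. Below, $\theta_1,\theta_2,\dots$ are independent uniformly random signs.

\begin{lemma}\label{L:lower}
Let $\xi_l\colon\R\to G$ be continuous homomorphisms, and let $j_1<j_2<\cdots$ be such that $\mu(C(A_{j_l},\xi_l(1)))\geq1/3$ for all $l$. After passing to a subsequence, we have
\[
\E\,\rho_1\Big(\prod_{l=1}^n\xi_l(\theta_lt_l)\Big)>\frac1{100}
\]
for every admissible $(t_1,\dots,t_n)$.
\end{lemma}

\begin{proof}
Put $\delta_l=2^{-l}/100$. By Lemma~\ref{L:sets}(ii), we can pass to a subsequence so that $\mu(C(A_{j_i},\xi_l(t)))\leq\delta_i$ whenever $l<i$ and $|t|\leq1$. Write
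\[
C_l(g)=C(A_{j_l},g),\qquad C_{>l}(g)=\bigcup_{i>l}C_i(g),\qquad\psi_l(g)=\mu(C_{>l}(g)).
\]
Then $\psi_l(\xi_l(t))\leq\delta_l$ for $|t|\leq1$. We claim that if $t=1/(2k)$, $u=\xi_l(t)$ and $g\in G$, then
\begin{equation}\label{E:gain}
\tfrac12\psi_{l-1}(gu)+\tfrac12\psi_{l-1}(gu^{-1})\geq\psi_l(g)+t\big(\tfrac13-\psi_l(g)\big)-2\delta_l.
\end{equation}

Let $N=X\setminus C_{>l}(g)$. If $v=\xi_l(t')$ with $|t'|\leq1$, then $v$ commutes with $g$, and so
\[
N\triangle v^{-1}N\subseteq C_{>l}(v)\cup g^{-1}C_{>l}(v).
\]
Thus $\mu(N\triangle v^{-1}N)\leq2\delta_l$. Let $D$ be the set of $x$ such that exactly one of $gux$ and $gu^{-1}x$ lies in $A_{j_l}$. If exactly one of $gu^{2k-1}x$ and $gu^{-1}x$ lies in $A_{j_l}$, then $x\in u^{-2r}D$ for some $0\leq r<k$. The set of such $x$ has measure $\mu(C_l(u^{2k}))\geq1/3$. Therefore
\[
\tfrac13-\psi_l(g)\leq\sum_{r<k}\mu(N\cap u^{-2r}D)\leq k\big(\mu(N\cap D)+2\delta_l\big),
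\]
that is, $\mu(N\cap D)\geq2t(\frac13-\psi_l(g))-2\delta_l$.

For either sign, $C_{>l-1}(gu^{\pm1})$ contains the two disjoint sets $N\cap C_l(gu^{\pm1})$ and $C_{>l}(g)\setminus g^{-1}C_{>l}(u^{\pm1})$. Hence
\[
\psi_{l-1}(gu^{\pm1})\geq\psi_l(g)-\delta_l+\mu\big(N\cap C_l(gu^{\pm1})\big).
\]
Since $D\subseteq C_l(gu)\cup C_l(gu^{-1})$, averaging over the two signs gives \eqref{E:gain}. Note that \eqref{E:gain} is trivially true for $t=0$.

Now let $a_l=\E\,\psi_l\big(\prod_{l<i\leq n}\xi_i(\theta_it_i)\big)$, so that $a_n=0$. By \eqref{E:gain},
\[
\tfrac13-a_{l-1}\leq(1-t_l)\big(\tfrac13-a_l\big)+2\delta_l.
\]
As $\prod_l(1-t_l)\leq1/e$, we obtain $a_0\geq\frac13-\frac1{3e}-\frac1{50}>0.19$. By Lemma~\ref{L:sets}(i), the expectation in the statement is at least $(0.19-0.01)/15>1/100$.
\end{proof}

We recall two facts from \cite{So1}. By the spectral theorem and weak mixing, $G$ can be identified with a closed subgroup of $L_0(\lambda,\T)$; see the proof of Theorem~1 there. By Lemma~4 there, every continuous homomorphism $\R\to L_0(\lambda,\T)$ has the form $t\mapsto\exp(tf)$ for a unique $f\in L_0$. So, if $E$ is a Banach space and $q\colon E\to G$ is a continuous homomorphism, there is a unique map $\Lambda\colon E\to L_0$ with
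\begin{equation}\label{E:lift}
q(tx)=\exp(t\Lambda x)\qquad(t\in\R,\ x\in E).
\end{equation}
Uniqueness implies that $\Lambda$ is linear and has closed graph. Hence $\Lambda$ is continuous.

The classical theorems on Banach spaces used in the next proof can be found in \cite{AK,LT}.

\begin{proof}[Proof of Theorem~\ref{T:two}(i) and (ii)]
Let $E$ be a Banach space and let $q\colon E\to G$ be a continuous surjective homomorphism. By the Baire category theorem, the image of some ball is dense in a neighborhood of the identity. By \eqref{E:bdd}, the image of a larger ball is dense in $G$. After rescaling the norm, Lemma~\ref{L:sets}(iii) gives $x_j\in E$ with
\[
\|x_j\|\leq1,\qquad\mu\big(C(A_j,q(x_j))\big)>2/5.
\]

We make an observation that will be used twice. Let $\nu$ be a seminorm on finitely supported real sequences that is monotone on nonnegative sequences. Suppose that, for each $l_0$, it takes arbitrarily small values on probability vectors supported beyond $l_0$. Then it takes arbitrarily small values on admissible sequences. Indeed, take four such vectors with disjoint supports, add them, divide by $2$, and round each nonzero entry down to the nearest number of the form $1/(2k)$. Rounding loses at most half of each entry.

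(i) Suppose that $E$ contains no copy of $\ell_1$. By Rosenthal's theorem, $(x_j)$ has a weakly Cauchy subsequence. Using Lemma~\ref{L:sets}(ii), choose indices $i_1<j_1<i_2<j_2<\cdots$ from this subsequence with $\mu(C(A_{j_l},q(x_{i_l})))<1/15$. Then $y_l=x_{j_l}-x_{i_l}$ is weakly null and $\mu(C(A_{j_l},q(y_l)))>1/3$. Pass to the subsequence given by Lemma~\ref{L:lower} for $\xi_l(t)=q(ty_l)$.

The functions $x^*\mapsto|x^*(y_l)|$ are continuous on the weak$^*$ compact dual ball, are uniformly bounded, and tend to $0$ pointwise. Hence they tend to $0$ weakly in the space of continuous functions on that ball. By Mazur's theorem, the observation applies to
\[
\nu(t)=\sup_{\|x^*\|\leq1}\sum_l|t_l|\,|x^*(y_l)|=\max_{\pm}\Big\|\sum_l\pm t_ly_l\Big\|.
\]
So this maximum is arbitrarily small for suitable admissible $(t_l)$. As $q$ is continuous at $0$, this contradicts Lemma~\ref{L:lower}.

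(ii) A space with a complemented copy of $\ell_1$ covers $G$ by Theorem~\ref{T:one}. Conversely, if the space $E$ above is a closed subspace of $L_1$, then it is not reflexive by (i). By the Kadec--Pe\l czy\'nski theorem, it contains a complemented copy of $\ell_1$.

Suppose now that $E$ is a Banach lattice with no complemented copy of $\ell_1$. Let $(y_l)$ be the subsequence of $(x_j)$ given by Lemma~\ref{L:lower} for $\xi_j(t)=q(tx_j)$. We claim that the observation applies to $\nu(t)=\|\bigvee_l|t_ly_l|\|$. Give the space of finitely supported sequences $(z_l)$ in $E$ the norm $\|\bigvee_l|z_l|\|$. If the claim fails, the Hahn--Banach theorem gives $l_0$, $c>0$, and a functional of norm one on this space whose components $y_l^*\in E^*$ satisfy $y_l^*(y_l)\geq c$ for $l>l_0$. Evaluating it on sequences of the form $(\pm x,\dots,\pm x,0,\dots)$ gives $\sum_l|y_l^*(x)|\leq\|x\|$. Thus $\sum y_l^*$ is weakly unconditionally Cauchy and its terms do not tend to $0$. By the theorems of Bessaga and Pe\l czy\'nski, $E^*$ contains $c_0$, and $E$ contains a complemented copy of $\ell_1$. This contradiction proves the claim.

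By H\"older's inequality in lattices \cite[II, 1.d.2]{LT}, admissible sequences satisfy
\begin{equation}\label{E:square}
\Big\|\Big(\sum_l|t_ly_l|^2\Big)^{1/2}\Big\|\leq\nu(t)^{1/2}\Big\|\sum_l|t_ly_l|\Big\|^{1/2}\leq(2\nu(t))^{1/2},
\end{equation}
so the left side can be made arbitrarily small. Let $\Lambda$ be as in \eqref{E:lift}. We apply two known results to it. The first is Nikishin's theorem \cite[III.H]{Wo}:

\smallskip
\noindent for each $\eta>0$ there is $\Sigma\subseteq[0,1]$ with $\lambda(\Sigma)>1-\eta$ such that $x\mapsto1_\Sigma\Lambda x$ is bounded from $E$ to weak $L_1$, and hence to $L_{1/2}$.
\smallskip

\noindent The second is a case of Kalton's extension of Krivine's inequality \cite[Theorem 3.3]{Ka2}:

\smallskip
\noindent if $\Lambda'$ is a bounded operator from a Banach lattice to $L_{1/2}$, there is a constant $c'$ with $\|(\sum|\Lambda'z_l|^2)^{1/2}\|_{1/2}\leq c'\|(\sum|z_l|^2)^{1/2}\|$ for all finite sequences $(z_l)$.
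\smallskip

\noindent Choose $\eta>0$ so that $\rho_1(g)<1/200$ whenever $g=\exp(f)\in G$ and $\lambda\{|f|>\eta\}<2\eta$, and take the corresponding $\Sigma$. By Jensen's inequality,
\[
\E\int_\Sigma\Big|\sum_l\theta_lt_l\Lambda y_l\Big|^{1/2}d\lambda\leq\int_\Sigma\Big(\sum_l|t_l\Lambda y_l|^2\Big)^{1/4}d\lambda.
\]
By Kalton's inequality and \eqref{E:square}, the right side is arbitrarily small for suitable admissible $(t_l)$. By Markov's inequality, we can therefore arrange that $\rho_1(q(\sum\theta_lt_ly_l))<1/200$ with probability greater than $1-1/200$. This contradicts Lemma~\ref{L:lower}.
\end{proof}

Let $\Omega$ be a standard atomless probability space, and give $\N\times\Omega$ the product of counting measure and the measure on $\Omega$. For $0<p\leq1$, let $\mathcal Z_p$ be the space of measurable real functions on $\N\times\Omega$ with
\[
N_p(f)=\int M_p(|f|)<\infty.
\]
It is a complete metric linear space under $N_p(f-f')$. Let $u_j$ be the indicator of $\{j\}\times\Omega$.

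\begin{lemma}\label{L:Zp}
There is a continuous homomorphism $q_p\colon\mathcal Z_p\to G$ that maps $\{\sum_jt_ju_j\colon\sum_j|t_j|^p<\infty\}$ onto $G$.
\end{lemma}

\begin{proof}
Identify $\Omega$ with $[0,1]$, and let $(g_j)$ be a sequence all of whose tails are dense in $G$. Let $\beta_j$ be given by Lemma~\ref{L:hom} for $g_j$, $r=\rho(g_j)+1/j$ and $\epsilon=1/j$. Put $q_p(f)=\prod_j\beta_j(f(j,\cdot))$. Then $\rho(q_p(f))\leq N_p(f)$. For each $g\in G$ and $\delta>0$ there are $j$ and $0<t<\rho(g)+\delta$ with $\rho(g\,q_p(tu_j)^{-1})<\delta$. Apply this to $g$ and then to the successive remainders, with $\delta=2^{-n}$ at the $n$th step. We obtain $g=q_p(\sum_nt_nu_{j_n})$ with $t_n=O(2^{-n})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:two}(iii)]
For $0<p\leq1$, the space $L_p(\N\times\Omega)$ is isomorphic to $L_p$ and is continuously included in $\mathcal Z_p$. So it covers $G$ by Lemma~\ref{L:Zp}. For $1<p\leq\infty$, the dual of $L_p$ is weakly sequentially complete, so the lattice $L_p$ has no complemented copy of $\ell_1$, and (ii) applies.

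Suppose that $q\colon L_0\to G$ is a continuous surjective homomorphism. Divide $[0,1]$ into $k$ equal intervals, and let $H_i$ be the image of the group of functions supported in the $i$th interval. Then $G=H_1\cdots H_k$. If $k$ is large, then $\rho_1\leq1/4$ on each $H_i$. Let $f_0$ take the values $1$ and $-1$ on the two members of $P_1$. For $h\in H_i$ we have $\langle U_hf_0,f_0\rangle\geq1/2$. So the vector of least norm in the closed convex hull of the $H_i$-orbit of $f_0$ is nonzero, invariant and of mean zero. Thus no $H_i$ is ergodic.

Take the least $l$ for which $H_1\cdots H_l$ is ergodic. Then $K=H_1\cdots H_{l-1}$ and $K'=H_l$ are not ergodic, while $KK'$ is. As $G$ is abelian, the projections onto the $K$-invariant and the $K'$-invariant functions commute, and their product is the projection onto the constants. So the two invariant $\sigma$-algebras are independent. Both are preserved by $T$.

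Choose bounded nonconstant real functions $f,f'$ of norm one in $L_2(\mu)$, invariant under $K$ and $K'$, respectively. By independence,
\[
\langle U^m(ff'),ff'\rangle=\langle U^mf,f\rangle\,\langle U^mf',f'\rangle\qquad(m\in\Z).
\]
Put $c=\langle Uf,f\rangle$ and $c'=\langle Uf',f'\rangle$. Passing to the limit along the sequence in Lemma~\ref{L:gen}(a) gives $\frac12(1+cc')=\frac14(1+c)(1+c')$, that is, $(1-c)(1-c')=0$. Hence $f$ or $f'$ is $T$-invariant, contrary to ergodicity.
\end{proof}

The example in Theorem~\ref{T:two}(iv) requires one more lemma. A random variable is \emph{Cauchy of scale} $s\geq0$ if its characteristic function is $e^{-s|u|}$. Scales add under independent sums, and such a variable $\gamma$ has $\E|\gamma|^{1/2}=\sqrt{2s}$. For $m$ a power of $2$, fix an $m\times m$ matrix $(h_{kj})$ with entries $\pm1$ and orthogonal columns.

\begin{lemma}\label{L:ribe}
For each sufficiently large power of two $m$, there are random variables $W_1,\dots,W_m$ with $\frac1m\sum_kW_k=1$ and with the following property. Given reals $c_{\sigma k}$, where $\sigma=\pm1$ and $1\leq k\leq m$, with $t=\sum|c_{\sigma k}|$, there is $d\in\R$ such that $\sum\sigma c_{\sigma k}W_k-d$ is Cauchy of scale at most $\pi t/\log m$, and
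\[
|d|+\frac1m\sum_j\Big|\sum_{\sigma,k}c_{\sigma k}h_{kj}\Big|\leq\frac98\,t.
\]
\end{lemma}

\begin{proof}
Let $\chi(u)=u\log(1/|u|)$, with $\chi(0)=0$. Let $\zeta_1,\dots,\zeta_m$ be independent totally skewed $1$-stable variables with characteristic function $\exp(-\frac\pi2|u|+i\chi(u))$. Let $\bar\zeta$ be their average, and put
\[
W_k=1+(\zeta_k-\bar\zeta)/\log m.
\]
We may assume that $t=1$. Set
\[
a_k=\sum_\sigma\sigma c_{\sigma k},\qquad b_k=\sum_\sigma c_{\sigma k},\qquad s=\sum_ka_k,\qquad w_k=a_k-s/m.
\]
Then $\sum a_kW_k=s+\sum w_k\zeta_k/\log m$. Since $\sum w_k=0$, multiplying characteristic functions shows that $\sum w_k\zeta_k-\sum\chi(w_k)$ is Cauchy of scale $\frac\pi2\sum|w_k|\leq\pi$. So the first assertion holds with $d=s+\sum\chi(w_k)/\log m$.

The elementary relations $|\chi(u+v)-\chi(u)-\chi(v)|\leq|u|+|v|$ and $m\chi(s/m)=s\log m+\chi(s)$ give
\[
|d|\leq\Big(\sum_k|\chi(a_k)|+3\Big)\Big/\log m.
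\]
By concavity, $\sum_{k\in I}|\chi(a_k)|\leq\log|I|\sum_{k\in I}|a_k|+1$ for every nonempty set $I$ of indices. Apply this to $I=\{k\colon|b_k|\geq1/\log m\}$, which has at most $\log m$ elements, and to its complement. We get
\[
|d|\leq\sum_{k\notin I}|a_k|+\frac{\log\log m+5}{\log m}.
\]
On the other hand, by orthogonality,
\[
\frac1m\sum_j\Big|\sum_kb_kh_{kj}\Big|\leq\Big(\sum_kb_k^2\Big)^{1/2}\leq\sum_{k\in I}|b_k|+(\log m)^{-1/2}.
\]
Since $\sum_{k\notin I}|a_k|+\sum_{k\in I}|b_k|\leq1$, the second assertion holds for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:two}(iv)]
Take $\Omega=[0,1]^{\N}$. We construct in stages a countable indexed family $D$ of functions in $L_{1/2}(\N\times\Omega)$, each depending on only finitely many coordinates of $\Omega$. When $z$ is put into $D$, we choose a power of two $m(z)$ to which Lemma~\ref{L:ribe} applies. We take these numbers so large that
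\begin{equation}\label{E:mz}
\sum_{z\in D}\Big(\frac{8\pi}{\log m(z)}\Big)^{1/2}\int|z|^{1/2}\leq1.
\end{equation}

The first stage consists of the functions $u_j$. At each later stage, consider all tuples $\alpha=(z;z_1,\dots,z_m)$, with $m=m(z)$, that consist of functions from earlier stages and have not been considered before. Assign to each such $\alpha$ its own unused coordinate of $\Omega$, always leaving infinitely many coordinates unused. Realize the variables of Lemma~\ref{L:ribe} as functions $W^\alpha_k$ of that coordinate, and add to $D$ the $2m$ functions
\[
y^\alpha_{\sigma k}=\frac23\Big(\sigma W^\alpha_kz+\frac1m\sum_jh_{kj}z_j\Big)\qquad(\sigma=\pm1,\ 1\leq k\leq m).
\]
They lie in $L_{1/2}$ by independence. Averaging uniformly over $(\sigma,k)$, we have
\begin{equation}\label{E:rel}
\E\,\sigma y^\alpha_{\sigma k}=\frac23\,z,\qquad\E\,h_{kj}y^\alpha_{\sigma k}=\frac2{3m}\,z_j.
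\end{equation}

Call the sum of the absolute values of the coefficients in a linear combination its \emph{mass}. Fix $\alpha$. By Lemma~\ref{L:ribe}, a combination of the $y^\alpha_{\sigma k}$ of mass $t$ equals $\gamma z$ plus a combination of $z,z_1,\dots,z_m$ of mass at most $3t/4$. Here $\gamma$ is Cauchy of scale at most $\pi t/\log m(z)$, and it depends only on the coordinate assigned to $\alpha$.

Let $f$ be a finite combination of members of $D$ of mass at most $1$. Make the substitution just described for one $\alpha$ at a time, going from later stages to earlier ones and setting the terms $\gamma z$ aside. The process ends after finitely many steps, and each $\alpha$ is used at most once. A substitution applied to mass $t$ lowers the total mass by at least $t/4$, so these numbers $t$ add up to at most $4$. We arrive at
\[
f=f_0+\sum_z\gamma_zz,
\]
where $f_0$ is a combination of the $u_j$ of mass at most $1$. Each $\gamma_z$ is a sum of independent Cauchy variables depending on coordinates on which $z$ does not depend, and its scale is at most $4\pi/\log m(z)$. By \eqref{E:mz}, $\int|f-f_0|^{1/2}\leq1$. By scaling, every combination $f$ of mass $t$ satisfies $N_{1/2}(f)\leq t+\sqrt t$.

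It follows that $e_z\mapsto z$ extends to a continuous linear map $\Theta\colon\ell_1(D)\to\mathcal Z_{1/2}$. Put $E=\ell_1(D)/\ker\Theta$. The range of $\Theta$ contains $\sum t_ju_j$ whenever $\sum|t_j|<\infty$, so $E$ covers $G$ by Lemma~\ref{L:Zp}. We regard the members of $D$ as vectors in $E$, where \eqref{E:rel} still holds.

It remains to show that every bounded operator $V\colon E\to\ell_1$ is compact, as this rules out a complemented copy of $\ell_1$. For $I\subseteq\N$, let $V_I$ be $V$ followed by the projection onto the coordinates in $I$. Then $\|V_I\|=\sup_{z\in D}\|V_Iz\|$. Put $c=\lim_n\|V_{(n,\infty)}\|$. Given $\eta>0$, fix $n$ with $\|V_{(n,\infty)}\|<c+\eta$. Every tail of $V$ has norm at least $c$. So we can choose successively $z,z_1,\dots,z_m\in D$, where $m=m(z)$, and pairwise disjoint finite sets $I_0,\dots,I_m\subseteq(n,\infty)$ with
\[
\|V_{I_0}z\|>c-\eta,\qquad\|V_{I_j}z_j\|>c-\eta\quad(1\leq j\leq m).
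\]
For the tuple $\alpha$ so obtained, \eqref{E:rel} gives
\[
c+\eta\geq\E\sum_{j=0}^m\|V_{I_j}y^\alpha_{\sigma k}\|\geq\frac23\|V_{I_0}z\|+\frac2{3m}\sum_{j=1}^m\|V_{I_j}z_j\|\geq\frac43(c-\eta).
\]
Hence $c=0$, and $V$ is compact.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:cor}]
Let $q$ and $s$ be as in Theorem~\ref{T:one}.

(i) Let $\Lambda\colon\ell_1\to L_0$ be given by \eqref{E:lift}, and let $L$ be the closure of its range. Since $G$ is closed in $L_0(\lambda,\T)$, we have $\exp(L)=G$. The map $\Lambda\circ s$ is a continuous right inverse of $\exp\colon L\to G$.

(ii) Put $\Phi(t,S)=q(t\,s(S))$.

(iii) The map $s\circ q$ retracts $\ell_1$ onto a homeomorphic copy of $G$, so $G$ is an absolute retract. By Lemma~\ref{L:sets}(ii) and (iii), $G$ is not compact. By \eqref{E:bdd}, it is therefore not locally compact. A theorem of Dobrowolski and Toru\'nczyk \cite{DT} implies that a Polish group that is an absolute retract and is not locally compact is homeomorphic to $\ell_2$.
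\end{proof}

\end{document}
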